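\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CI}{\mathcal C^{\mathrm I}}
\newcommand{\CE}{\mathcal C^{\mathrm E}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\ee}{\mathrm e}
\newcommand{\tE}{\widetilde E}
\newcommand{\nil}{\varnothing}

\title{\bfseries On the Optimal SSP Coefficient of\\ Runge--Kutta Methods with Many Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every order at which strong stability preserving (SSP) Runge--Kutta methods exist, we determine how the optimal SSP coefficient grows with the number $s$ of stages. Orders up to three were known. For implicit methods of order four, the optimum is $2s-s^{2/3}+O(s^{1/2})$. For implicit methods of orders five and six, it is $2s-\Theta(s^{2/3})$. For explicit methods of order four, it is $s-\Theta(s^{1/2})$. Thus the coefficient per stage tends to $2$ for implicit methods of orders two to six and to $1$ for explicit methods of orders one to four. The implicit upper bound comes from a product identity for the stability function, followed by an average that makes all stage factors equal. It holds for fully implicit methods. The lower bounds are realized by explicit or diagonally implicit chains of nearly identical stages, interrupted by at most four short blocks that cancel the error exactly.
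\end{abstract}

\section{The problem and the main result}\label{sec:intro}

For an $s$-stage Runge--Kutta method $(A,b)$, put $\mathsf K=\left(\begin{smallmatrix}A&0\\ b^{\mathsf T}&0\end{smallmatrix}\right)$. Its SSP coefficient is
\begin{equation}\label{eq:ssp}
 \mathcal C(A,b)=\sup\bigl\{r\geq0:\ I+r\mathsf K\text{ is invertible},\
 r\mathsf K(I+r\mathsf K)^{-1}\geq0,\ (I+r\mathsf K)^{-1}\mathbf1\geq0\bigr\},
\end{equation}
with entrywise inequalities. We study the suprema $\CI_{s,p}$ and $\CE_{s,p}$ of this coefficient over all, respectively all explicit, $s$-stage methods of classical order at least $p$.

These numbers answer a question about step sizes. Suppose that forward Euler steps of size up to $\Delta t_0$ do not increase a convex functional, such as the total variation. The method inherits this property for steps up to $\mathcal C(A,b)\Delta t_0$~\cite{Kra91,GKS}. How much of this step can each stage supply when the order is prescribed? A positive coefficient requires $p\leq4$ for explicit methods and $p\leq6$ for implicit methods~\cite{Kra91,KMG}, so only finitely many orders are at issue.

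Explicit methods satisfy $\mathcal C\leq s$, and $\CE_{s,2}=s-1$~\cite{GKS}. For square $s$, Ketcheson~\cite{Ket08} constructed third-order methods with coefficient $s-\sqrt s$, meeting a bound of Kraaijevanger~\cite{Kra86}. The coefficient per stage therefore tends to $1$ up to order three. At order four, \cite{Ket08} gives a ten-stage method with coefficient $6$, but no family with this limit.

For implicit methods, Ferracina and Spijker~\cite{FS} and Ketcheson, Macdonald, and Gottlieb~\cite{KMG} conjectured the optimal values $2s$ at order two and $s-1+\sqrt{s^2-1}$ at order three. Kocsis and N\'emeth~\cite{KN} proved the first for diagonally implicit methods. Yu, Zhu, and Weng~\cite{YZW} recently proved both for general implicit methods; see also Gottlieb et al.~\cite{GGHLST} on the bound $2s$. The paper~\cite{YZW} is the closest earlier work. It represents an SSP method by a phase-type distribution, and we use that representation as well. Absolute monotonicity of the stability function alone would not suffice, since its radius can exceed $2s$~\cite{LK,AH}.

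At orders four, five, and six, the numerical searches in \cite{FS,KMG} produced individual methods with coefficients well below $2s$. We know of no earlier determination of the limiting coefficient per stage at these orders, or at explicit order four.

A related argument appears in the analysis of stochastic matrices on a cycle by Verbeken and Ginis~\cite{VG}. They write the characteristic equation as a product with one geometric holding factor per stage. Convexity under a fixed-sum constraint makes the equal-stage configuration extremal, and continuity supplies realizations in which almost all stages agree. The stability function has a similar product structure. Their angular coordinates are not needed, because order conditions concern a single point of the complex plane. The tasks here are to allow arbitrary coupling between stages and to meet the nonlinear order conditions exactly.

\subsection{Stages as holding times}

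Absorb the size of one Euler step into the vector field $f$, and write $\widehat Y=Y+f(Y)$. A \emph{scheme} with $s$ stages is a map $\Phi$ given by
\begin{equation}\label{eq:scheme}
 Y_i=v_iy+\sum_{j=1}^sP_{ij}\widehat Y_j\quad(1\leq i\leq s),
 \qquad
 \Phi(y)=v_0y+\sum_{j=1}^s\pi_j\widehat Y_j,
\end{equation}
where each right-hand side is a convex combination and $P$ has spectral radius below $1$. Its Butcher coefficients are $(I-P)^{-1}P$ and $\pi^{\mathsf T}(I-P)^{-1}$. We call $r=\pi^{\mathsf T}(I-P)^{-1}\mathbf1$ its \emph{length}. For $r>0$, dividing the Butcher coefficients by $r$ gives a method satisfying the conditions in \eqref{eq:ssp} at $r$. Conversely, such a method has the form \eqref{eq:scheme}, with coefficients read from $r\mathsf K(I+r\mathsf K)^{-1}$ and $(I+r\mathsf K)^{-1}\mathbf 1$.

All maps are treated as formal series in $f$. The \emph{degree} of a term is its number of factors $f$, which is its power of the step size. Let $y(t)=\varphi_t(y)$ be the exact flow. A scheme has order $p$ if it agrees with $\varphi_r$ through degree $p$. Hence $\CI_{s,p}$ is the supremum of the lengths of $s$-stage schemes of order $p$, and likewise for $\CE_{s,p}$. Both are nondecreasing in $s$, since stages may be left unused.

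Compositions and convex combinations of schemes are schemes, and their stage counts add. We may also \emph{scale} a scheme by $\theta\in[0,1]$, replacing $f$ by $\theta f$. Indeed, $Y+\theta f(Y)=(1-\theta)Y+\theta\widehat Y$, so $P$ becomes the nonnegative matrix $\theta(I-(1-\theta)P)^{-1}P$. These operations preserve explicitness and diagonal implicitness.

The basic example is the one-stage scheme
\[
 S_g:\qquad Y=y+gf(Y),\qquad S_g(y)=\widehat Y,\qquad g\geq0.
\]
It has length $1+g$ and holding probability $P_{11}=g/(1+g)$. The cases $g=0$ and $g=1$ are forward Euler and the implicit midpoint rule. For $f(y)=zy$ it multiplies $y$ by $(1+z)/(1-gz)$, the generating function of a geometric holding time evaluated at $1+z$. We record
\begin{equation}\label{eq:log}
 \log\frac{1+z}{1-gz}=(1+g)z+\frac{g^2-1}{2}z^2+\frac{g^3+1}{3}z^3+O(z^4).
\end{equation}

\subsection{The optimal coefficients}

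\begin{theorem}[Optimal SSP coefficients]\label{thm:main}
There is an absolute constant $K$ such that, for all sufficiently large $s$,
\begin{align}
 2s-s^{2/3}-Ks^{1/2}&\leq\CI_{s,4}\leq2s-s^{2/3}+Ks^{1/3},\label{eq:main4}\\
 2s-Ks^{2/3}&\leq\CI_{s,6}\leq\CI_{s,5}\leq2s-s^{2/3}+Ks^{1/3},\label{eq:main6}\\
 s-Ks^{1/2}&\leq\CE_{s,4}\leq s-s^{1/2}.\label{eq:mainE}
\end{align}
The lower bounds in \eqref{eq:main4} and \eqref{eq:main6} are achieved by diagonally implicit methods.
\end{theorem}

The upper bound in \eqref{eq:mainE} is Kraaijevanger's and is included for comparison. Table~\ref{tab:summary} places the theorem beside the known cases. Since the optima are nonincreasing in $p$, the theorem and the bounds $s$ and $2s$ give the following consequence.

\begin{corollary}
As $s\to\infty$, one has $\CE_{s,p}/s\to1$ for $1\leq p\leq4$ and $\CI_{s,p}/s\to2$ for $2\leq p\leq6$.
\end{corollary}

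\begin{table}[ht]
\centering
\caption{Distance from the bounds $s$ and $2s$. A dash means that no SSP method exists. The columns $p\geq4$ come from Theorem~\ref{thm:main}.}\label{tab:summary}
\smallskip
\begin{tabular}{@{}lcccc@{}}
\toprule
 &$p=2$&$p=3$&$p=4$&$p=5,6$\\
\midrule
$s-\CE_{s,p}$&$1$&$\sqrt s$ for square $s$&$\Theta(s^{1/2})$&--\\
$2s-\CI_{s,p}$&$0$&$1+o(1)$&$(1+o(1))s^{2/3}$&$\Theta(s^{2/3})$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Why convexity produces the exponent \texorpdfstring{$2/3$}{2/3}}

The following outline is motivation only. For a chain $S_{g_1},\ldots,S_{g_s}$, the length fixes $\sum g_j$, while order two requires $\sum g_j^2=s$ by \eqref{eq:log}. Jensen's inequality gives $r\leq2s$, with equality for the uniform chain $g_j=1$. That chain has cubic error $2s/3$, which no choice of holding probabilities removes.

A convex combination of routes of different lengths can remove it, if the route length has third cumulant $-4s$. Order four requires the fourth cumulant to be negligible, and this forces a variance of at least $2s^{2/3}$. Compensating for that variance by lowering the $g_j$ shortens the chain by $s^{2/3}$.

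Section~\ref{sec:product} reduces an arbitrary scheme to equal stage factors, and Section~\ref{sec:range} proves the upper bounds. Section~\ref{sec:calculus} gives rules for the nonlinear error. Sections~\ref{sec:four} and \ref{sec:six} use them to construct methods of orders four and six.

\section{From the stage equations to equal stage factors}\label{sec:product}

Apply \eqref{eq:scheme} to $f(y)=zy$ and substitute $1+z=1/(1-\theta)$. The stability function becomes
\begin{equation}\label{eq:Psi}
 \Psi(\theta)=v_0+\pi^{\mathsf T}\bigl((1-\theta)I-P\bigr)^{-1}v,
 \qquad v=(v_1,\ldots,v_s)^{\mathsf T}.
\end{equation}
This is the moment generating function of a phase-type distribution. Throughout this section $\theta$ is real and close to $0$.

Call $\chi$ an \emph{exponent} if
\[
 \chi(\theta)=c_0\theta+\int_0^\infty(\ee^{\theta x}-1)\,\nu(dx),
\]
where $c_0\geq0$ and $\nu$ is a finite nonnegative measure with an exponential moment. Exponents form a convex cone containing $0$. Each is the cumulant generating function of a constant plus a compound Poisson variable.

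The next identity is the classical factorization of a Green function along a loop-erased path~\cite{LL}. It resembles the product over a cycle in \cite{VG}.

\begin{lemma}\label{lem:product}
The function $\Psi$ is a finite convex combination of products $\prod_{j=1}^s(1-\chi_j)^{-1}$, where the $\chi_j$ are exponents.
\end{lemma}

\begin{proof}
For a set $S$ of stages, let $P_S$ be the corresponding principal submatrix and put
\[
 R_S(\theta)=\bigl((1-\theta)I-P_S\bigr)^{-1}=\int_0^\infty\ee^{\theta x}\ee^{-x}\ee^{xP_S}\,dx.
\]
Fix $i\in S$ and let $S'=S\setminus\{i\}$. Block inversion gives
\[
 (R_S)_{ii}=\frac1{1-\theta-P_{ii}-H(\theta)},
 \qquad
 (R_S)_{ij}=(R_S)_{ii}\sum_{l\in S'}P_{il}(R_{S'})_{lj}\quad(j\in S'),
\]
where $H=P_{i,S'}R_{S'}P_{S',i}$. By the integral formula, $H$ is the moment generating function of a finite nonnegative measure. Put $\gamma=(R_S)_{ii}(0)>0$. Then $\chi=\gamma(\theta+H(\theta)-H(0))$ is an exponent, and $(R_S)_{ii}=\gamma/(1-\chi)$.

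By induction on $|S|$, each entry of $R_S$ is a nonnegative combination of products of at most $|S|$ such factors. Insert this in \eqref{eq:Psi} and pad short products with $\chi_j=0$. The coefficients sum to $\Psi(0)=1$.
\end{proof}

\begin{proposition}[Reduction to equal factors]\label{prop:equal}
There is a random exponent $\chi$, taking values in the convex hull of finitely many exponents, such that
\begin{equation}\label{eq:equal}
 \Psi(\theta)=\Ex\,(1-\chi(\theta))^{-s}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau_1,\ldots,\tau_s$ be independent standard exponential variables. Their sum $\Gamma$ is gamma distributed and independent of $U=(\tau_j/\Gamma)_j$, which lies in the simplex $\sum U_j=1$. Therefore
\[
 \prod_{j=1}^s\frac1{1-\chi_j}
 =\Ex\exp\Bigl(\Gamma\sum_jU_j\chi_j\Bigr)
 =\Ex\Bigl(1-\sum_jU_j\chi_j\Bigr)^{-s}.
\]
Now choose the product at random with the weights from Lemma~\ref{lem:product}.
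\end{proof}

The simplex average is an exact form of the Jensen step. Since $x\mapsto(1-x)^{-s}$ is convex, it shows that a product is at least the $s$th power of the factor with the averaged exponent. Keeping the identity lets us compare four moments at once.

\section{The lengths allowed by four moments}\label{sec:range}

Consider an $s$-stage scheme of order four and length $r>0$. Put $n=s+1$ and $c=r/s$. For any power series
\[
 \chi(\theta)=a\theta+b\theta^2/2+d\theta^3/6+e\theta^4/24+\cdots,
\]
let $\lambda_j$ be the $j$th derivative of $(1-\chi)^{-s}$ at $0$, divided by $s(s+1)\cdots(s+j-1)$. Then $\lambda_0=1$, $\lambda_1=a$, and
\begin{gather*}
 \lambda_2=a^2+\frac bn,\qquad
 \lambda_3=a^3+\frac{3ab}{n+1}+\frac d{n(n+1)},\\
 \lambda_4=a^4+\frac{6a^2b}{n+2}+\frac{4ad+3b^2}{(n+1)(n+2)}+\frac e{n(n+1)(n+2)}.
\end{gather*}
Define $M_j(\chi)=n^j\sum_{i=0}^j\binom ji(-c)^{j-i}\lambda_i$, and abbreviate
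\[
 \eta=n(a-c),\qquad B=nb,\qquad H=nd,\qquad Q=ne+3B^2.
\]
Centering first at $a$ and then shifting by $a-c$ gives $M_1=\eta$, $M_2=\eta^2+B$, and
\begin{equation}\label{eq:M}
\begin{aligned}
 M_3&=\eta^3+3\eta B+\frac n{n+1}(H-3aB),\\
 M_4&=\eta^4+6\eta^2B+\frac{4n}{n+1}\eta(H-3aB)
      +\frac{n^2}{(n+1)(n+2)}(Q-8aH+12a^2B).
\end{aligned}
\end{equation}

\begin{proposition}[Implicit upper bound]\label{prop:upper}
One has $r\leq2s-s^{2/3}+O(s^{1/3})$.
\end{proposition}

\begin{proof}
Order four implies
\[
 \Psi=(1-\chi_*)^{-s}+O(\theta^5),\qquad
 \chi_*(\theta)=1-\exp\Bigl(-\frac{c\theta}{1-\theta}\Bigr).
\]
The coefficients of $\chi_*$ are
\[
 a=c,\qquad b=c(2-c),\qquad d=6c-6c^2+c^3,\qquad e=24c-36c^2+12c^3-c^4.
\]
Each $M_j$ is linear in the Taylor coefficients of $(1-\chi)^{-s}$. Hence the random exponent in \eqref{eq:equal} satisfies $\Ex M_j(\chi)=M_j(\chi_*)$ for $j\leq4$.

Given $\chi$, let $Z$ be the centered version of a variable with cumulant generating function $n\chi$. Its conditional moments of orders two, three, and four are $B$, $H$, and $Q$. Put $X=\eta+Z$. The identities for $j=1,2$ give
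\[
 \Ex X=0,\qquad V:=\Ex X^2=nc(2-c).
\]
In particular, $c\leq2$. Write $\delta=2s-r\geq0$. We may assume that $\delta\leq s^{2/3}$, since otherwise there is nothing to prove. Then $c=2+O(s^{-1/3})$, and \eqref{eq:M} yields
\begin{equation}\label{eq:target}
 V=2\delta+O(s^{1/3}),\qquad
 M_3(\chi_*)=-4s+O(s^{2/3}),\qquad
 M_4(\chi_*)=3V^2+O(s).
\end{equation}

Let $N=(\Ex X^4)^{1/4}$, which is finite. Since $\eta=\Ex[X\mid\chi]$, we have $\|\eta\|_4\leq N$ and $\|Z\|_4\leq2N$. Also $|a|\leq2+|\eta|/n$. The third and fourth conditional moments of $X$ are
\[
 \eta^3+3\eta B+H,\qquad \eta^4+6\eta^2B+4\eta H+Q.
\]
Subtract these from \eqref{eq:M} and apply H\"older's inequality to each remaining term. This gives
\begin{equation}\label{eq:compare}
\begin{aligned}
 \Ex X^3-M_3(\chi_*)&=O(N^2+N^3/s),\\
 \Ex X^4-M_4(\chi_*)&=O(N^2+N^3+N^4/s).
\end{aligned}
\end{equation}
As $M_4(\chi_*)=O(s^{4/3})$, the second line forces $N=O(s^{1/3})$ for large $s$. Equations \eqref{eq:target} and \eqref{eq:compare} now give
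\[
 \Ex X^3=-4s+O(s^{2/3}),\qquad \Ex X^4=3V^2+O(s).
\]
Finally, the Cauchy--Schwarz inequality yields Pearson's bound
\[
 (\Ex X^3)^2=\bigl(\Ex[X(X^2-V)]\bigr)^2\leq V(\Ex X^4-V^2)=2V^3+O(s^{5/3}).
\]
Thus $V^3\geq8s^2-O(s^{5/3})$, so $V\geq2s^{2/3}-O(s^{1/3})$. By \eqref{eq:target}, $\delta\geq s^{2/3}-O(s^{1/3})$.
\end{proof}

This proves the upper bounds in \eqref{eq:main4} and \eqref{eq:main6}, using only the order conditions for linear problems.

We also recall why the explicit bound of \cite{Kra86} holds. When $P$ is strictly triangular, the stability function is $\Ex(1+z)^Y$ for an integer variable $0\leq Y\leq s$. Order three makes its mean, variance, and third central moment equal to $r$. Hence $\sigma=s-r>0$, and
\[
 0\leq\Ex\bigl[(s-Y)(Y-r+r/\sigma)^2\bigr]=\sigma r-r-r^2/\sigma.
\]
This is $\sigma^2\geq s$, the upper bound in \eqref{eq:mainE}.

\section{Errors of compositions and convex combinations}\label{sec:calculus}

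Fix $k\in\{2,3\}$ and discard all terms of degree greater than $2k$. A scheme is \emph{$k$-accurate} if its stage values and its output agree, in all degrees below $k$, with the exact solution at their own abscissas. Every scheme is $2$-accurate. Compositions and scalings preserve $k$-accuracy.

For a vector field $e$, define
\[
 De=e'f,\qquad Je=f'e,\qquad L=D-J,\qquad u=D^{k-1}f.
\]
Thus $u=y^{(k)}$, and $L$ is the Lie derivative along $f$. Let $W_q$ be the span of the words of length $q-k$ in $D$ and $L$, applied to $u$, and put $\W=W_k\oplus\cdots\oplus W_{2k}$. Write a value with abscissa $c$ as $y(c)+\tE(y(c))$, and call $\tE$ its error. The following recursion is a form of Albrecht's linear approach to order conditions~\cite{Alb}.

\begin{lemma}\label{lem:recursion}
In a $k$-accurate scheme, every error belongs to $\W$. Suppose that a value with abscissa $c$ is the convex combination $\sum_jw_j(Y_j+\epsilon_jf(Y_j))$, where $\epsilon_j\in\{0,1\}$ and $Y_j$ has abscissa $c+\delta_j$ and error $\tE_j$. Its error is
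\begin{equation}\label{eq:recursion}
 \tE=\sum_jw_j\Bigl[\ee^{\delta_jD}(1+\epsilon_jJ)\tE_j
 +\sum_{l=k}^{2k}\frac{\delta_j^l+l\epsilon_j\delta_j^{l-1}}{l!}\,D^{l-k}u\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Linearize $f(Y_j)$ at $y(c+\delta_j)$. The remainder has degree at least $2k+1$. Taylor expansion at $c$, with $e(y(c+\delta))=(\ee^{\delta D}e)(y(c))$, gives \eqref{eq:recursion} together with terms indexed by $1\leq l<k$. Those terms vanish by $k$-accuracy.

In degree $q$, the stage equations say that $I-P$ applied to the stage errors consists of multiples of $D^{q-k}u$ and of words applied to errors of lower degree. Since $I-P$ is invertible, induction on $q$ shows that all errors lie in $\W$.
\end{proof}

Composition is simpler in a logarithmic coordinate. Put $\omega=u'u$. The identity $(Dg)'e=D(g'e)-g'Le$ shows that $\omega\in W_{2k}$. For $k=2$ it gives
\begin{equation}\label{eq:omega}
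 \omega=(DJ-JL)u=(DD-2DL+LL)u.
\end{equation}
If the output error $\tE$ of $\Phi$ has degree-$k$ part $au$, define
\begin{equation}\label{eq:E}
 E(\Phi)=\tE-\tfrac12a^2\omega.
\end{equation}
The scheme has order $q\leq2k$ exactly when $E(\Phi)$ vanishes through degree $q$. For a scheme of order $q-1$, we call the degree-$q$ part of $E(\Phi)$ its \emph{leading error}. Scaling by $\theta$ multiplies the degree-$q$ part by $\theta^q$.

\begin{lemma}\label{lem:composition}
If $\Phi_1,\Phi_2$ are $k$-accurate and $\Phi_2$ has length $r_2$, then
\begin{equation}\label{eq:composition}
 E(\Phi_2\circ\Phi_1)=E(\Phi_2)+\ee^{-r_2L}E(\Phi_1).
\end{equation}
\end{lemma}

\begin{proof}
The time-one flow of $E$ is $\exp E=\mathrm{id}+E+\frac12a^2\omega$, so $\Phi=\exp(E(\Phi))\circ\varphi_r$. Conjugation by the flow gives $\varphi_r\circ\exp E=\exp(\ee^{-rL}E)\circ\varphi_r$. Also $\exp E_2\circ\exp E_1=\exp(E_1+E_2)$, because the nonlinear term on either side is $\frac12(a_1+a_2)^2\omega$.
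\end{proof}

\section{Nearly uniform chains reach order four}\label{sec:four}

Take $k=2$. The seven fields
\[
 u,\quad Du,\quad DDu,\quad DLu,\quad Lu,\quad LDu,\quad LLu
\]
span the seven independent elementary differentials of degrees two to four, so they form a basis of $\W$. Denote the coordinates of $E$ by $E_\nil,E_D,E_{DD},E_{DL},E_L,E_{LD},E_{LL}$.

By \eqref{eq:composition}, the first four coordinates add under composition. If $\tau_j$ is the total length applied after the $j$th piece, the other three are
\begin{equation}\label{eq:transport}
\begin{gathered}
 E_L=\sum_j(E_L^j-\tau_jE_\nil^j),\qquad
 E_{LD}=\sum_j(E_{LD}^j-\tau_jE_D^j),\\
 E_{LL}=\sum_j\bigl(E_{LL}^j-\tau_jE_L^j+\tfrac12\tau_j^2E_\nil^j\bigr).
\end{gathered}
\end{equation}
For $f(y)=zy$, all words containing $L$ vanish. Thus $E_\nil,E_D,E_{DD}$ are the coefficients of $z^2,z^3,z^4$ in the logarithm of the stability function. By \eqref{eq:log}, the scheme $S_g$ has $E_\nil=(g^2-1)/2$ and $E_D=(g^3+1)/3$. Its other coordinates are bounded when $g$ is bounded.

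For real $x\geq0$, let $S_g^x$ consist of $\lfloor x\rfloor$ steps $S_g$ and one step scaled by $x-\lfloor x\rfloor$. It has length $x(1+g)$ and at most $x+1$ stages, and its error is continuous in $(g,x)$. This lets us pass from approximate to exact cancellation.

\begin{lemma}\label{lem:brouwer}
Let $F:\mathbb R^7\to\mathbb R^7$ be $C^1$ near $x_0$, with $F(x_0)=0$ and $F'(x_0)$ invertible. Suppose that $F_t$ is continuous and $|F_t-F|\leq\eta_t$ on a fixed neighborhood of $x_0$, where $0<\eta_t\to0$. For large $t$, the map $F_t$ has a zero within $O(\eta_t)$ of $x_0$.
\end{lemma}

\begin{proof}
For large $t$, the map $x\mapsto x-F'(x_0)^{-1}F_t(x)$ preserves the closed ball about $x_0$ of radius $2\|F'(x_0)^{-1}\|\eta_t$. Apply Brouwer's theorem.
\end{proof}

\subsection{One exceptional block gives the sharp implicit constant}

\begin{proposition}\label{prop:implicit4}
For large $n$, there is a diagonally implicit scheme of order four with $n+O(n^{1/2})$ stages and length $2n-n^{2/3}+O(n^{1/2})$.
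\end{proposition}

\begin{proof}
Put $t=n^{1/3}$ and $m=t^{3/2}$. There are seven parameters: $w,\xi\in(0,1)$, $\Delta>0$, $\vartheta\in(1/3,2/3)$, and $a_1,a_2,a_3\in\mathbb R$. All estimates are uniform on compact parameter sets.

\emph{The exceptional block.} Write $\bar w=1-w$ and set
\[
 M=w\Phi_1+\bar w\Phi_2,\qquad
 \Phi_1=S_1^{2m},\qquad
 \Phi_2=S_{1-\xi}^m\circ S_{1+\xi}^m\circ S_1^{\Delta t/2}.
\]
The two branches have lengths $4m$ and $4m+\Delta t$. Their deviations from the mean length are $-\bar w\Delta t$ and $w\Delta t$. After division by $t$, this two-point distribution has cumulants
\[
 \kappa_2=w\bar w\Delta^2,\qquad
 \kappa_3=w\bar w(w-\bar w)\Delta^3,\qquad
 \kappa_4=w\bar w(1-6w\bar w)\Delta^4.
\]
On both branches, the four additive coordinates are $O(m)$, while $E_{LD}=O(m^2)$ and $E_{LL}=O(m^3)$. Moreover, $E_L(\Phi_1)=O(m)$. In $\Phi_2$, the steps $S_{1\pm\xi}$ have $E_\nil=\pm\xi+\xi^2/2$. The average lengths applied after them are $m(3-\xi/2)+O(1)$ and $m(1-\xi/2)+O(1)$, respectively. Hence \eqref{eq:transport} gives
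\[
 E_L(\Phi_2)=-m^2h(\xi)+O(m),\qquad h(\xi)=2\xi+2\xi^2-\tfrac12\xi^3.
\]
Now use \eqref{eq:recursion} with $\epsilon_j=0$, and convert by \eqref{eq:omega} and \eqref{eq:E}. The block $M$ has
\begin{equation}\label{eq:block}
\begin{aligned}
 E_\nil&=\tfrac12\kappa_2t^2+O(t^{3/2}),&
 E_D&=\tfrac16\kappa_3t^3+O(t^{5/2}),\\
 E_{DD}&=\tfrac1{24}\kappa_4t^4+O(t^{7/2}),&
 E_{DL}&=\bigl(\tfrac14\kappa_2^2-w\bar w\Delta h(\xi)\bigr)t^4+O(t^{7/2}).
\end{aligned}
\end{equation}
In the last formula, the first term comes from $E_{DL}=\tE_{DL}+E_\nil^2$. The second is $\bar w\cdot w\Delta t\cdot E_L(\Phi_2)$. The remaining coordinates satisfy $E_L,E_{LD}=O(t^3)$ and $E_{LL}=O(t^{9/2})$.

\emph{The chain.} Apply $S_{1+a_i/t}^{n/3}$ for $i=3,2,1$, in this order. Split the middle power into two real powers and insert $M$ between them, so that a fraction $\vartheta$ of the chain follows $M$. Put $a(x)=a_i$ for $(i-1)/3<x<i/3$.

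A step followed by a fraction $x$ of the chain has
\[
 E_\nil=a(x)/t+O(t^{-2}),\qquad E_D=\tfrac23+O(t^{-1}),\qquad \tau=2t^3x+O(t^2).
\]
Summing with \eqref{eq:transport} and \eqref{eq:block}, we obtain the following identities for the whole scheme, each up to $O(t^{-1/2})$:
\begin{align*}
 \frac{E_{DD}}{t^4}&=\frac{\kappa_4}{24},&
 \frac{E_\nil}{t^2}&=\int_0^1a(x)\,dx+\frac{\kappa_2}2,\\
 \frac{E_D}{t^3}&=\frac23+\frac{\kappa_3}6,&
 -\frac{E_L}{2t^5}&=\int_0^1xa(x)\,dx+\frac{\vartheta\kappa_2}2,\\
 -\frac{E_{LD}}{2t^6}&=\frac13+\frac{\vartheta\kappa_3}6,&
 \frac{E_{LL}}{2t^8}&=\int_0^1x^2a(x)\,dx+\frac{\vartheta^2\kappa_2}2,\\
 \frac{E_{DL}}{t^4}&=\frac{\kappa_2^2}4-w\bar w\Delta h(\xi).
\end{align*}

\emph{Cancellation.} The limits in the left column vanish at
\[
 w=\tfrac12\bigl(1-1/\sqrt3\bigr),\qquad \Delta=2\sqrt3,\qquad
 \vartheta=\tfrac12,\qquad h(\xi)=\sqrt3.
\]
Here $w\bar w=1/6$, $\kappa_2=2$, and $\kappa_3=-4$. A suitable $\xi\in(0,1)$ exists because $h(0)=0$, $h(1)=7/2$, and $h'>0$ on $[0,1]$. At this point, the Jacobian of the left column with respect to $(w,\Delta,\vartheta,\xi)$ is triangular with nonzero diagonal.

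The right column is affine in $(a_1,a_2,a_3)$. Its matrix is invertible, since a quadratic with zero integral on three disjoint intervals has three zeros. Thus the seven limits have a nondegenerate common zero, at which $\int_0^1a=-1$.

Lemma~\ref{lem:brouwer} gives parameters with $E=0$ and $\int_0^1a=-1+O(t^{-1/2})$. The length is $2n+t^2\int_0^1a+O(m)$, and the number of stages is $n+O(m)$.
\end{proof}

Taking $n=s-K_0\sqrt s$ with $K_0$ large proves the lower bound in \eqref{eq:main4}.

\subsection{Three exceptional blocks suffice for explicit methods}

Ketcheson's third-order methods place one convex combination in a chain of Euler steps~\cite{Ket08}. At order four we use nested combinations at the nodes of Simpson's rule.

\begin{proposition}\label{prop:explicit4}
For large $n$, there is an explicit scheme of order four with $n+O(n^{1/2})$ stages and length at least $n$.
\end{proposition}

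\begin{proof}
Put $t=\sqrt n$ and $G_x=S_0^{xt}$. Let $\nu$ be a probability distribution on $\{-2,\ldots,2\}$ with mean zero and cumulants $\kappa_j$. For $\lambda>0$ and $\nu_+=\nu_1+\nu_2>0$, define
\[
 B=\sum_{j=-2}^0\nu_jG_{\lambda+j+2}
   +\nu_+\,G_\lambda\circ\Bigl(\frac{\nu_1}{\nu_+}G_3+\frac{\nu_2}{\nu_+}G_4\Bigr).
\]
For bounded $\lambda$, this block has $O(t)$ stages.

By \eqref{eq:transport}, the degree-$q$ coordinates of $G_x$ are $O(t^{q-1})$. The rules of Section~\ref{sec:calculus} are polynomial, and homogeneous when lengths have degree one. Hence the degree-$q$ coordinates of $B$, divided by $t^q$, differ by $O(1/t)$ from those obtained on replacing each $G_x$ by $\varphi_x$. After this replacement,
\begin{equation}\label{eq:explicit-block}
 (E_\nil,E_D,E_{DD},E_{DL})
 =\Bigl(\frac{\kappa_2}2,\ \frac{\kappa_3}6,\ \frac{\kappa_4}{24},\
 \frac{\kappa_2^2}4-\lambda\frac{(\nu_1+2\nu_2)\nu_1\nu_2}{2\nu_+^2}\Bigr).
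\end{equation}
The first three entries follow from the linear test equation. For the fourth, the nested branch has $\tE_{DL}=0$ and $\tE_L=-\lambda\nu_1\nu_2/(2\nu_+^2)$. Its length exceeds the mean by $(\nu_1+2\nu_2)/\nu_+$, so \eqref{eq:recursion} and \eqref{eq:E} give the stated value.

At $\nu=(\frac1{12},\frac16,\frac12,\frac16,\frac1{12})$ and $\lambda=27/4$, the vector \eqref{eq:explicit-block} is $(\frac12,0,0,0)$. Every nearby vector is attained by continuously varying parameters. Indeed, the moments determine $\nu$ through an invertible Vandermonde system, and the last entry then determines $\lambda$. Replacing $t$ by $t\sqrt w$ gives the same conclusion near $(w/2,0,0,0)$ for any fixed $w>0$.

Compose two copies of $S_0^{n/2}$ with one block before, one between, and one after them. Index the blocks by the fraction $x\in\{0,\frac12,1\}$ of the chain that follows. Let $(A_x,B_x,C_x,I_x)$ be their limiting additive coordinates. By \eqref{eq:transport}, the whole scheme satisfies, up to $O(1/t)$,
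\begin{gather*}
 \frac{E_\nil}{t^2}=\sum A_x-\frac12,\qquad
 -\frac{E_L}{t^4}=\sum xA_x-\frac14,\qquad
 \frac{2E_{LL}}{t^6}=\sum x^2A_x-\frac16,\\
 \frac{E_D}{t^3}=\sum B_x,\qquad
 -\frac{E_{LD}}{t^5}=\sum xB_x,\qquad
 \frac{E_{DD}}{t^4}=\sum C_x,\qquad
 \frac{E_{DL}}{t^4}=\sum I_x.
\end{gather*}
These limits vanish when $(A_0,A_{1/2},A_1)=(\frac1{12},\frac13,\frac1{12})$ and all other coordinates are zero. They form an invertible affine function of $A_0,A_{1/2},A_1,B_0,B_1,C_0,I_0$. Lemma~\ref{lem:brouwer} gives $E=0$ for large $n$.
\end{proof}

Taking $n=s-K_0\sqrt s$ again proves the lower bound in \eqref{eq:mainE}.

\section{Two parallel tracks reach order six}\label{sec:six}

Now take $k=3$, so that $u=y'''$. Every scheme in this section is diagonally implicit and $3$-accurate. The basic step is the trapezoidal rule $T$, defined by $Y=\frac12\widehat y+\frac12\widehat Y$ and $T(y)=Y$. It has length $2$, and $T^n$ needs only $n+1$ stages.

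Averaging two $3$-accurate routes of different lengths destroys $3$-accuracy. We therefore merge such routes gradually.

Let $t$ be large. Give $u$, $D$, and $L$ the weights $3$, $1$, and $2$. Equip $\W$ with the norm whose unit ball is the convex hull of the vectors $\pm t^{\operatorname{wt}(\mathsf w)}\mathsf w$, where $\mathsf w$ runs over the words of length at most three applied to $u$. This norm is the sum of the norms of the homogeneous parts, and
\begin{equation}\label{eq:norm}
 \|De\|\leq t^{-1}\|e\|,\qquad \|Le\|\leq t^{-2}\|e\|.
\end{equation}
A fixed element of $W_q$ has norm $O(t^{-q})$.

Call a scheme \emph{bounded} if its stage count and length are $O(t^2)$ and $\|E\|=O(1)$. Here and below, the constants in a conclusion may depend on those in the hypotheses, but not on $t$. By \eqref{eq:E}, it is equivalent to require $\|\tE\|=O(1)$. By \eqref{eq:composition} and \eqref{eq:norm}, scaling and a bounded number of compositions preserve boundedness. A chain of $O(t^2)$ trapezoidal steps is bounded.

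\subsection{Merging two tracks gradually}

For an integer $d$ with $t\leq|d|=O(t)$, put
\[
 \alpha=\frac{3d-2}{9d},\qquad
 \beta=\frac{6d+8}{9(d+1)},\qquad
 \gamma=\frac2{9d(d+1)}.
\]
These numbers are positive and sum to $1$. As weights on $\delta=0,-\frac32,\frac32d$, they give the averages
\begin{equation}\label{eq:moments}
 \langle\delta\rangle=-1,\qquad
 \langle\delta^2\rangle=2,\qquad
 \langle\delta^3\rangle=\tfrac34(d-4).
\end{equation}
We also have
\begin{equation}\label{eq:zeta}
 \zeta:=\frac\beta{1-\alpha}=1-\frac1{(d+1)(3d+1)},
 \qquad
 \frac1{1-\alpha}=\frac32-\frac3{6d+2}.
\end{equation}

Start two tracks at inputs $U_0=y_+$ and $V_0=y_-$, and put $N=|d|+d^2$. Compute $U_j$ for $j\leq N+|d|$, and $V_j$ for $j\leq|d|$, by trapezoidal steps scaled to length $3/2$. Continue the second track by
\begin{equation}\label{eq:track}
 V_j=\alpha\widehat V_j+\beta\widehat V_{j-1}+\gamma\widehat U_{j+d},
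 \qquad |d|<j\leq N.
\end{equation}
This is a contractive multistep formula of the kind studied by Lenferink~\cite{Len}, with its distant value taken from the other track. Since $\zeta^{d^2}\to\ee^{-1/3}>1/2$, the number $\theta=1/(2\zeta^{d^2})$ belongs to $[\frac12,1]$ for large $t$. Define
\[
 X_d(y_+,y_-)=\theta V_N+(1-\theta)U_N,
 \qquad r_d=\tfrac32N.
\]

\begin{lemma}\label{lem:tracks}
The map $X_d$ has the following properties.
\begin{enumerate}
\item[(i)] If $\Phi_+$ and $\Phi_-$ are bounded schemes of equal length, then $X_d(\Phi_+,\Phi_-)$ is a bounded scheme.
\item[(ii)] The scheme $y\mapsto X_d(y,y)$ has leading error $au$, where $a/d^3$ lies between two positive constants.
\item[(iii)] Put $\sigma=3d^2/(6d+2)$. If $\varepsilon_\pm$ have degree at least $q\geq3$, then through degree $q+1$,
\[
 X_d(z+\varepsilon_+,z+\varepsilon_-)=X_d(z,z)
 +\bigl(1+r_df'(z)\bigr)\frac{\varepsilon_++\varepsilon_-}2
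 +\sigma f'(z)\frac{\varepsilon_+-\varepsilon_-}2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $\langle\delta+1\rangle=\langle\delta^2+2\delta\rangle=0$. Thus \eqref{eq:track} preserves $3$-accuracy, and both tracks advance by $3/2$ per step. There are $O(t^2)$ stages.

For (i), the errors of all trapezoidal stages are bounded by \eqref{eq:composition}. For the other stages, \eqref{eq:recursion} reads
\[
 (1-\alpha-\alpha J)\tE^V_j
 =\beta\ee^{-3D/2}(1+J)\tE^V_{j-1}
 +\gamma\ee^{3dD/2}(1+J)\tE^U_{j+d}
 +\sum_{l=3}^6O(t^{l-2})D^{l-3}u.
\]
The last two terms have norm $O(t^{-2})$. After solving for $\tE^V_j$, the operator applied to $\tE^V_{j-1}$ is
\[
 \zeta\Bigl(1-\frac3{6d+2}D-\frac1{1-\alpha}L\Bigr)
\]
plus words of length at least two with bounded coefficients. By \eqref{eq:norm}, its norm is $1+O(t^{-2})$. Therefore
\[
 \|\tE^V_j\|\leq(1+O(t^{-2}))\|\tE^V_{j-1}\|+O(t^{-2}).
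\]
Iteration over $O(t^2)$ steps proves (i).

For (ii), let $a_j^U,a_j^V$ be the coefficients of $u$ in the errors. They are $O(d^2)$ on all trapezoidal stages. On the other stages, \eqref{eq:recursion} and \eqref{eq:moments} give
\[
 a_j^V=\zeta a_{j-1}^V+(1-\zeta)a_{j+d}^U+\frac{d+4}{8(1-\alpha)}.
\]
Hence
\[
 a=\theta\,\frac{d+4}{8(1-\alpha)}\sum_{i=0}^{d^2-1}\zeta^i+O(d^2).
\]
The sum lies between $d^2/2$ and $d^2$, which proves (ii).

For (iii), we may linearize and freeze $f'=f'(z)$ to the stated degree. A perturbation of $y_-$ travels only along the second track. Each step \eqref{eq:track} multiplies it by $\zeta(1+f'/(1-\alpha))$. By \eqref{eq:zeta}, its total multiplier is $\frac12(1+(r_d-\sigma)f')$. A common perturbation of both inputs has multiplier $1+r_df'$. Subtraction gives the multiplier for $y_+$, and (iii) follows.
\end{proof}

\subsection{Every bounded error is realized}

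We cancel errors one degree at a time, as in the theory of composition methods~\cite{HLW}. Negative steps are unavailable, so both signs of every error term must be produced.

\begin{proposition}\label{prop:leading}
For $3\leq q\leq6$, every $e\in W_q$ with $\|e\|=O(1)$ is the leading error of a bounded scheme of order $q-1$.
\end{proposition}

\begin{proof}
Leading errors add under composition. Together with scaling, this realizes any bounded nonnegative combination of a bounded number of available leading errors. For $q=3$, Lemma~\ref{lem:tracks} with $d=\pm\lceil t\rceil$ therefore proves the assertion.

Suppose that it holds through degree $q<6$. Then every bounded scheme can be followed by a bounded scheme so that the composition has order $q$. Applying this to a trapezoidal chain and scaling gives bounded schemes of order $q$ with any prescribed length $O(t^2)$.

Let $v$ be one of the vectors $\pm t^{\operatorname{wt}(\mathsf w)}\mathsf w$ that generate the unit ball of $W_{q+1}$. We construct a bounded scheme of order $q$ whose leading error $e_v$ satisfies
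\begin{equation}\label{eq:vertex}
 \|e_v-\lambda_vv\|\leq\lambda_v/2\qquad\text{for some }\lambda_v\geq1.
\end{equation}
Write $v=t^2Le$ or $v=tDe$, with $e\in W_q$ and $\|e\|\leq1$. Choose bounded schemes $\Phi_\pm$ of order $q-1$ with leading errors $\pm e$. After precomposition with schemes of order $q$, we may assume that they have a common length $r\geq t^2$.

Let $e_\pm$ be their errors in degree $q+1$, and fix a constant $K_0\geq1$ with $\|e_\pm\|\leq K_0$. For an integer $m\geq1$, the errors of $\Phi_\pm^m$ in degrees $q$ and $q+1$ are
\begin{equation}\label{eq:powers}
 \pm me,\qquad me_\pm\mp\binom m2rLe,
\end{equation}
by \eqref{eq:composition}. In these two degrees, $E$ and $\tE$ agree.

Suppose first that $v=t^2Le$. The scheme $\Phi_+^m\circ\Phi_-^m$ has order $q$ and leading error
\[
 e_v=m^2rLe+m(e_++e_-).
\]
Taking $m=\lceil4K_0\rceil$ and $\lambda_v=m^2r/t^2$ proves \eqref{eq:vertex}.

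Suppose instead that $v=tDe$. Put $d=\lceil18K_0t\rceil$, so that $\sigma\geq d/3\geq6K_0t$. Choose a bounded scheme $\Gamma$ such that $y\mapsto\Gamma(X_d(y,y))$ has order $q$. Its leading error $e_0$ has norm at most a constant $K_1$, independent of $m$. By \eqref{eq:powers} and Lemma~\ref{lem:tracks}(iii), the scheme $\Gamma\circ X_d(\Phi_+^m,\Phi_-^m)$ has order $q$ and leading error
\[
 e_v=m\sigma(D-L)e+\tfrac m2(e_++e_-)+e_0.
\]
For $\lambda_v=m\sigma/t\geq6mK_0$, we obtain
\[
 \|e_v-\lambda_vv\|\leq\lambda_v/t+mK_0+K_1.
\]
This proves \eqref{eq:vertex} when $t\geq6$ and $m\geq K_1$ is a fixed integer. The scheme is bounded by Lemma~\ref{lem:tracks}(i).

Finally, a linear functional of norm one on $W_{q+1}$ takes the value $1$ at some $v$. By \eqref{eq:vertex}, it is at least $1/2$ at $e_v/\lambda_v$. The convex hull of the vectors $e_v/\lambda_v$ therefore contains the ball of radius $1/2$. There are at most sixteen of them, so the first paragraph completes the induction.
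\end{proof}

\begin{corollary}\label{cor:exact}
For every $K_0$ there is a $K_1$ with the following property. For large $t$, each $E^*\in\W$ with $\|E^*\|\leq K_0$ equals $E(\Phi)$ for a bounded scheme $\Phi$ of length exactly $K_1t^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:composition}, precomposition with a scheme of order $q-1$ adds its leading error in degree $q$ and leaves lower degrees unchanged. Start with the identity and use Proposition~\ref{prop:leading} to match $E^*$ in degrees $3,4,5,6$. The resulting length is at most $K_1t^2$ for a constant $K_1$. Supply the missing length by precomposition with a bounded scheme of order six, obtained as before by correcting and scaling a trapezoidal chain.
\end{proof}

\subsection{Four blocks correct the uniform chain}

\begin{proposition}\label{prop:implicit6}
For every large integer $n$, there is a diagonally implicit scheme of order six with $3n+O(n^{2/3})$ stages and length at least $6n$.
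\end{proposition}

\begin{proof}
Put $t=n^{1/3}$ and consider
\[
 \Phi=B_0\circ T^n\circ B_1\circ T^n\circ B_2\circ T^n\circ B_3,
\]
where the blocks have a common length $\rho$. The length applied after $B_i$ is $x_i=i(2n+\rho)$. The lengths $\tau_1,\ldots,\tau_{3n}$ applied after the trapezoidal steps lie in $[0,x_3]$. Lemma~\ref{lem:composition} gives
\[
 E(\Phi)=\sum_{i=0}^3\ee^{-x_iL}E(B_i)+\sum_{j=1}^{3n}\ee^{-\tau_jL}E(T).
\]
Since $L^4=0$ on $\W$, the operator $\ee^{-xL}$ is a polynomial of degree at most three in $x$. If $\ell_0,\ldots,\ell_3$ are the Lagrange polynomials for the nodes $x_i$, then $\ee^{-\tau L}=\sum_i\ell_i(\tau)\ee^{-x_iL}$. Thus $E(\Phi)=0$ provided that
\[
 E(B_i)=-\Bigl(\sum_{j=1}^{3n}\ell_i(\tau_j)\Bigr)E(T).
\]
The nodes are equally spaced, so the $\ell_i$ are bounded on $[0,x_3]$ by an absolute constant. Also $\|E(T)\|=O(t^{-3})=O(1/n)$. The required errors therefore have norm at most a constant $K_0$ that is independent of $\rho$.

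Take $\rho=K_1t^2$ from Corollary~\ref{cor:exact}. That corollary supplies the four blocks, each with $O(t^2)$ stages.
\end{proof}

Taking $n=\lfloor s/3-K_2s^{2/3}\rfloor$ with $K_2$ large proves the lower bound in \eqref{eq:main6} and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

Below the classical order barriers, raising the order beyond two does not lower the limiting SSP coefficient per stage. Its cost appears in the next term. The product identity and the equal-factor average show that implicit methods of order at least four lose at least $(1-o(1))s^{2/3}$. A nearly uniform chain with one exceptional block attains this loss at order four, and gradual merging attains the same exponent at orders five and six. For explicit methods, order four has the same exponent as order three.

The results are asymptotic, and the constructions are not optimized for small $s$. The leading constants in the loss at explicit order four and at implicit orders five and six remain undetermined.

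\end{document}
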